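\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ddtau}{\frac{\mathrm{d}}{\mathrm{d}\tau}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Enhanced Dissipation via Two-Point Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp enhanced dissipation estimate for shear flows with critical points of finite order, including its dependence on the horizontal frequency. We cut the cross-section into cells of equal length and add to the $L^2$ energy one bounded two-point correlation per cell. The modified energy satisfies a Gr\"onwall inequality. The argument uses only calculus and the Cauchy--Schwarz inequality, and it treats critical and non-critical points alike.
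\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\T=\mathbb{R}/2\pi\mathbb{Z}$, let $u:\T\to\mathbb{R}$ be a smooth shear profile, and let $\nu>0$. We study the semigroup $S_\nu(t)$ on $L^2(\T^2)$ that solves
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_t f+u(y)\partial_x f=\frac12\nu\,\partial_y^2 f,\\
f(0)=f_0.
\end{cases}
\end{equation}
Our standing hypothesis is that the critical points of $u$ have order at most $n_0$, meaning that $u',\dots,u^{(n_0+1)}$ have no common zero. By compactness,
\begin{equation}\label{eq:a}
a:=\min_{y\in\T}\ \max_{1\le n\le n_0+1}|u^{(n)}(y)|>0.
\end{equation}

For small $\nu$, solutions with zero average in $x$ decay much faster than diffusion alone would make them. This is an instance of \emph{enhanced dissipation}, whose general theory goes back to \cite{CKRZ}. For \eqref{eq:pde}, Bedrossian and Coti Zelati \cite{BCZ} found the rate up to a logarithm, using a weighted $H^1$ hypocoercivity functional and localised spectral gap inequalities. Wei \cite{Wei} removed the logarithm by resolvent estimates (see also \cite{CZG}), and the power of $\nu$ is optimal by \cite{CZD}. Other proofs of the sharp timescale rely on a subelliptic estimate in Besov-type norms \cite{ABN}, on inverse moments of a Malliavin determinant \cite{Vil}, or on Girsanov's theorem and a control problem \cite{GLM}. For non-degenerate critical points one can also use $H^1$ functionals with time-dependent weights \cite{CH,He}. The shortest earlier route to the full result that we know is the resolvent one. It combines a quantitative Gearhart--Pr\"uss theorem with a resolvent bound along the imaginary axis, which in turn requires a study of the level sets of $u$ \cite{CZG} or of an extremal function \cite{Wei}.

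Our argument is a direct energy estimate and needs none of these tools. Its closest relative is the $L^2$ hypocoercivity method of H\'erau \cite{Her} and Dolbeault, Mouhot and Schmeiser \cite{DMS}, from which we take the idea of adding a \emph{bounded} quadratic form to the energy. Measuring the shear on intervals of the diffusive length is already part of Wei's criterion \cite{Wei}, and controlling an average by testing the equation against a mean-zero function is familiar from kinetic Poincar\'e inequalities \cite{AAMN}. What we add is an explicit quadratic form on each such interval, for which the whole estimate takes a few lines. We obtain the following known result, in the form stated in \cite[Theorem 1.1]{Vil}.

\begin{theorem}[\cite{BCZ,Wei,ABN,CZG,Vil}]\label{thm:main}
Write $P_k$ for the orthogonal projection onto functions of the form $e^{ikx}h(y)$. There are $C,c,\tilde\nu>0$, depending only on $u$, such that
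\begin{equation}\label{eq:main}
\|S_\nu(t)P_k\|_{L^2\to L^2}\le C\exp\Bigl(-c\,|k|^{\frac{2}{n_0+3}}\nu^{\frac{n_0+1}{n_0+3}}\,t\Bigr)
\end{equation}
whenever $k\neq0$, $\nu|k|^{-1}\le\tilde\nu$ and $t\ge0$.
\end{theorem}

\begin{remark}
The proof gives $C=\sqrt{3/2}$ and an explicit $c$ depending only on $n_0$ and $a$. For fixed $\nu$, only finitely many $k$ are excluded, so \eqref{eq:main} also contains the instantaneous Gevrey smoothing in $x$, of order $\frac{n_0+3}{2}$, discussed in \cite{BCZ,ABN,Vil}.
\end{remark}

We first choose units in which both the relevant length and the expected decay time are of order one.

\subsection{Rescaling Preliminaries}\label{sec:scaling}
Put $m=n_0+1$ and $\delta=(\nu/|k|)^{1/(m+2)}$. Fix $\tilde\nu>0$ so small that $\nu|k|^{-1}\le\tilde\nu$ implies $4\delta\le1$ and $4\delta\|u^{(m+1)}\|_{L^\infty}\le a$. For such $\nu$ and $k$, let $N=\lfloor2\pi/\delta\rfloor$ and $\ell=2\pi/N$. Then $\delta\le\ell\le2\delta$, so that
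\begin{equation}\label{eq:ell}
|k|\ell^{m+2}\ge\nu,\qquad 2\ell\le1,\qquad 2\ell\,\|u^{(m+1)}\|_{L^\infty}\le a.
\end{equation}
A solution of \eqref{eq:pde} with datum in the range of $P_k$ has the form $e^{ikx}h(t,y)$. By density it suffices to treat smooth data, for which $h$ is smooth. Setting
\[
g(\tau,s)=h\Bigl(\frac{\ell^2\tau}{\nu},\ell s\Bigr),\qquad V(s)=\frac{k\ell^2}{\nu}\,u(\ell s),
\]
and writing primes for derivatives in $s$, we obtain
\begin{equation}\label{eq:g}
\partial_\tau g=-iVg+\tfrac12 g''\qquad\text{on }\mathbb{R}/N\mathbb{Z}.
\end{equation}
This circle is the union of the $N$ unit intervals $I=[p,p+1]$, $p=0,\dots,N-1$, which we call \emph{cells}. We write $\|\cdot\|$ for the $L^2$ norm on the circle and $\|\cdot\|_I$ for the $L^2$ norm on a cell. Since $V$ is real, \eqref{eq:g} gives the energy identity
\begin{equation}\label{eq:energy}
\ddtau\|g\|^2=-\|g'\|^2.
\end{equation}

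\subsection{Main ideas of the proof}
The identity \eqref{eq:energy} gives little on a cell $I$ where $g$ is almost constant. On such a cell, however, the two-point correlation $F(r,s)=g(r)\overline{g(s)}$ is close to the real number $\|g\|_I^2$. By \eqref{eq:g}, it solves
\begin{equation}\label{eq:F}
\partial_\tau F=-i\bigl(V(r)-V(s)\bigr)F+\tfrac12(\partial_r^2+\partial_s^2)F,
\end{equation}
so the shear rotates it away from the real axis. A suitably weighted integral of $\Im F$ should therefore decrease at speed $\|g\|_I^2$, which is exactly the term missing from \eqref{eq:energy}. This integral replaces the cross term $\Im\int V'g'\bar g$ of $H^1$ hypocoercivity. As it contains no derivative of $g$, no higher order energy is needed to control it.

The one point requiring care is that $V$ may vary by a very large amount across a cell. The weight must detect a fixed fraction of this variation. We achieve this by testing against whichever derivative of $V$ dominates on the cell.

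\section{Proof of the Main Result}
We state the properties required of the weights, deduce Theorem \ref{thm:main} from them, and then construct the weights in Section \ref{sec:weights}. The notation is that of Section \ref{sec:scaling}. Since cells have length one, the Cauchy--Schwarz inequality gives $\int_I|\varphi|\le\|\varphi\|_I$, which we use without comment.

\subsection{Proof of Theorem \ref{thm:main}}
The hypothesis on $u$ enters only through the following lemma.

\begin{lemma}\label{lem:weight}
There is $K\ge1$, depending only on $n_0$ and $a$, with the following property. For every cell $I$ there is a smooth real function $\psi$, compactly supported in the interior of $I\times I$, such that $\psi$ and $w(r,s):=(V(r)-V(s))\,\psi(r,s)$ satisfy
\[
\iint_{I\times I}w\dd r\dd s=1,\qquad |\psi|,\ |\partial_r\psi|,\ |\partial_s\psi|,\ |w|\le K.
\]
\end{lemma}

With these weights, define for each cell
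\[
J_I(\tau)=\Im\iint_{I\times I}\psi(r,s)\,g(\tau,r)\,\overline{g(\tau,s)}\dd r\dd s .
\]

\begin{lemma}\label{lem:J}
For every cell $I$ and every $\tau\ge0$,
\[
|J_I|\le K\|g\|_I^2,\qquad \ddtau J_I\le-\tfrac12\|g\|_I^2+5K^2\|g'\|_I^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from $|\psi|\le K$. For the second, \eqref{eq:F} and an integration by parts give
\begin{equation}\label{eq:dJ}
\begin{aligned}
\ddtau J_I={}&-\Re\iint_{I\times I}w\,g(r)\overline{g(s)}\dd r\dd s\\
&-\frac12\Im\iint_{I\times I}\Bigl(\partial_r\psi\;g'(r)\overline{g(s)}+\partial_s\psi\;g(r)\overline{g'(s)}\Bigr)\dd r\dd s .
\end{aligned}
\end{equation}
The second line is at most $K\|g\|_I\|g'\|_I$ in absolute value. To treat the first, note that any two values of $g$ on $I$ differ by at most $\int_I|g'|\le\|g'\|_I$. Hence, for $r,s,z\in I$,
\begin{align*}
\bigl|g(r)\overline{g(s)}-|g(z)|^2\bigr|
&\le|g(r)-g(z)|\,|g(s)|+|g(z)|\,|g(s)-g(z)|\\
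&\le\|g'\|_I\bigl(|g(s)|+|g(z)|\bigr).
\end{align*}
Since $\iint w=1$ and $|w|\le K$, it follows that
\begin{align*}
\Bigl|\iint_{I\times I}w\,g(r)\overline{g(s)}\dd r\dd s-\|g\|_I^2\Bigr|
&=\Bigl|\iiint_{I^3}w(r,s)\bigl(g(r)\overline{g(s)}-|g(z)|^2\bigr)\dd r\dd s\dd z\Bigr|\\
&\le2K\|g\|_I\|g'\|_I .
\end{align*}
Inserting this into \eqref{eq:dJ} yields
\[
\ddtau J_I\le-\|g\|_I^2+3K\|g\|_I\|g'\|_I\le-\tfrac12\|g\|_I^2+\tfrac92K^2\|g'\|_I^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
\[
E=5K^2\|g\|^2+\sum_IJ_I .
\]
Since $K\ge1$, the first bound of Lemma \ref{lem:J} gives $4K^2\|g\|^2\le E\le6K^2\|g\|^2$. Summing the second bound over the cells and using \eqref{eq:energy}, we find
\[
\ddtau E\le-\frac12\|g\|^2\le-\frac{E}{12K^2}.
\]
Therefore $\|g(\tau)\|^2\le\frac32e^{-\tau/(12K^2)}\|g(0)\|^2$ for all $\tau\ge0$. Returning to the original variables multiplies both norms by the same factor, and
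\[
\tau=\frac{\nu t}{\ell^2}\ge\frac{\nu t}{4\delta^2}=\frac14\,|k|^{\frac2{n_0+3}}\nu^{\frac{n_0+1}{n_0+3}}\,t .
\]
This proves \eqref{eq:main} with $C=\sqrt{3/2}$ and $c=1/(96K^2)$.
\end{proof}

\subsection{Proof of the bounds on the weights}\label{sec:weights}
As is often done for oscillatory integrals with a phase of finite type, we select a derivative of $V$ that stays comparable to its maximum on the whole cell.

\begin{proof}[Proof of Lemma \ref{lem:weight}]
Let $M_n=\max_I|V^{(n)}|$. By the definition of $V$,
\[
2^nM_n=\kappa\,(2\ell)^{n-m}\max_{\ell I}|u^{(n)}|,\qquad\text{where }\ \kappa:=2^m\,\frac{|k|\ell^{m+2}}{\nu}.
\]
Hence \eqref{eq:a} and \eqref{eq:ell} give $\kappa\ge2^m$ and
\[
\max_{1\le n\le m}2^nM_n\ \ge\ \kappa a\ \ge\ 2^{m+1}M_{m+1}.
\]
Choose $j\in\{1,\dots,m\}$ attaining this maximum. Then $2^jM_j\ge2^ma$, and $2^jM_j\ge2^nM_n$ for all $1\le n\le m+1$. In particular,
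\begin{equation}\label{eq:M}
M_j\ge a,\qquad M_1\le2^{m-1}M_j,\qquad M_{j+1}\le\tfrac12M_j .
\end{equation}
By the last inequality and the mean value theorem, $|V^{(j)}|\ge\frac12M_j$ throughout $I$. Thus $V^{(j)}$ has constant sign there.

Fix once and for all a non-negative $\chi\in C_c^\infty((0,1))$ with integral one, and let $A=\max_{0\le n\le m+1}\|\chi^{(n)}\|_{L^\infty}\ge1$. We also write $\chi$ for its translate to $I$. The number
\[
b:=\int_IV\chi^{(j)}\dd s=(-1)^j\int_IV^{(j)}\chi\dd s
\]
satisfies $|b|\ge\frac12M_j$, and we set
\[
\psi(r,s)=\frac1b\,\chi^{(j)}(r)\,\chi(s).
\]
As $j\ge1$, we have $\int_I\chi^{(j)}=0$, and so
\[
\iint_{I\times I}w\dd r\dd s=\frac1b\Bigl(\int_IV\chi^{(j)}\int_I\chi-\int_I\chi^{(j)}\int_IV\chi\Bigr)=1 .
\]
Finally, $|V(r)-V(s)|\le M_1$ on $I\times I$, so \eqref{eq:M} gives
\[
|\psi|,\ |\partial_r\psi|,\ |\partial_s\psi|\le\frac{2A^2}{M_j}\le\frac{2A^2}{a},
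\qquad
|w|\le\frac{2A^2M_1}{M_j}\le2^mA^2 .
\]
The lemma holds with $K=A^2\max\{2/a,\,2^m\}$.
\end{proof}

\begin{remark}
The weights vanish near the ends of each cell, so the boundary conditions enter only through \eqref{eq:energy}. The same proof therefore applies in a bounded channel with Dirichlet or Neumann conditions, provided \eqref{eq:a} holds on the closed interval. These cases were treated by other methods in \cite{ABN,CZG}.
\end{remark}

\begin{thebibliography}{AAMN24}

\bibitem[AAMN24]{AAMN}
D.~Albritton, S.~Armstrong, J.-C. Mourrat and M.~Novack,
\emph{Variational methods for the kinetic Fokker--Planck equation},
Anal. PDE \textbf{17} (2024).

\bibitem[ABN22]{ABN}
D.~Albritton, R.~Beekie and M.~Novack,
\emph{Enhanced dissipation and H\"ormander's hypoellipticity},
J. Funct. Anal. \textbf{283} (2022). arXiv:2105.12308.

\bibitem[BCZ17]{BCZ}
J.~Bedrossian and M.~Coti Zelati,
\emph{Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows},
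Arch. Ration. Mech. Anal. \textbf{224} (2017). arXiv:1510.08098.

\bibitem[CH23]{CH}
D.~Coble and S.~He,
\emph{A note on enhanced dissipation and Taylor dispersion of time-dependent shear flows},
arXiv:2309.15738 (2023).

\bibitem[CKRZ08]{CKRZ}
P.~Constantin, A.~Kiselev, L.~Ryzhik and A.~Zlato\v{s},
\emph{Diffusion and mixing in fluid flow},
Ann. of Math. (2) \textbf{168} (2008), 643--674.

\bibitem[CZD21]{CZD}
M.~Coti Zelati and T.~D. Drivas,
\emph{A stochastic approach to enhanced diffusion},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 811--834.

\bibitem[CZG23]{CZG}
M.~Coti Zelati and Th.~Gallay,
\emph{Enhanced dissipation and Taylor dispersion in higher-dimensional parallel shear flows},
J. Lond. Math. Soc. (2) \textbf{108} (2023). arXiv:2108.11192.

\bibitem[DMS15]{DMS}
J.~Dolbeault, C.~Mouhot and C.~Schmeiser,
\emph{Hypocoercivity for linear kinetic equations conserving mass},
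Trans. Amer. Math. Soc. \textbf{367} (2015). arXiv:1005.1495.

\bibitem[GLM24]{GLM}
V.~Gardner, K.~L. Liss and J.~C. Mattingly,
\emph{A pathwise approach to the enhanced dissipation of passive scalars advected by shear flows},
arXiv:2410.05657 (2024).

\bibitem[He26]{He}
S.~He,
\emph{Localized enhanced dissipation: a hypocoercivity approach},
arXiv:2603.14657 (2026).

\bibitem[H\'er06]{Her}
F.~H\'erau,
\emph{Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation},
Asymptot. Anal. \textbf{46} (2006). arXiv:math/0503351.

\bibitem[Vil24]{Vil}
D.~Villringer,
\emph{Enhanced dissipation via the Malliavin calculus},
arXiv preprint, May 2024.

\bibitem[Wei21]{Wei}
D.~Wei,
\emph{Diffusion and mixing in fluid flow via the resolvent estimate},
Sci. China Math. \textbf{64} (2021). arXiv:1811.11904.

\end{thebibliography}

\end{document}
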